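\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bSt}{\overline{\operatorname{St}}}
\newcommand{\HH}{\mathrm H}
\newcommand{\ep}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}

\begin{document}
\title{The quasi Curtis-Tits-Phan amalgam\\ over an arbitrary commutative ring}
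\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blok and Hoffman presented the symplectic group over a field with more than two elements by an amalgam of very small subgroups. We determine the universal completion of this amalgam over every commutative ring and in every rank. It is a fibre product of a quotient of the symplectic Steinberg group with copies of a Coxeter group, one for each residue field of order two.
\end{abstract}

\section{Introduction}
Theorems of Curtis-Tits and Phan type identify a group from a few small subgroups and the way they meet. Blok and Hoffman \cite{BH} proved such a theorem for $\Sp_{2n}(\FF)$, where $\FF$ is a field with $|\FF|>2$, using subgroups that are smaller than the Levi subgroups of rank two. Their proof applies Tits' lemma to a geometry of almost non-degenerate subspaces. Over $\FF_2$ they found a residue that is not simply connected, and the universal completion was left undetermined. In this paper we find the completion for every commutative ring, without any hypothesis on residue fields.

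Let $R$ be a commutative ring with $1\ne0$ and let $n\ge2$. Let $V=H_1\oplus\dots\oplus H_n$ be the orthogonal sum of the planes $H_i=Re_i\oplus Rf_i$, with the alternating form $\omega$ for which $\omega(e_i,f_i)=1$. For $a\in R$ and orthogonal vectors $u,v\in V$ we have the following elements of $\Sp(V)=\Sp_{2n}(R)$:
\[
T_u(a)\colon x\mapsto x+a\,\omega(u,x)u,\qquad
T(u,v)\colon x\mapsto x+\omega(u,x)v+\omega(v,x)u.
\]
The amalgam $\cA(R)$ consists of the following groups, which we call its \emph{members}, and their inclusions:
\begin{itemize}
\item $S_j=\langle T_{e_j}(R),T_{f_j}(R)\rangle$ for $1\le j\le n$, the elementary subgroup of $\SL(H_j)$;
\item $M_i=\{T_{e_i}(a)T(e_i,be_{i+1})T_{e_{i+1}}(c)\mid a,b,c\in R\}\cong R^3$ for $1\le i<n$;
\item $M_{ik}=\langle M_i,M_k\rangle$, $S_{jl}=\langle S_j,S_l\rangle$ and $Q_{ij}=\langle M_i,S_j\rangle$.
\end{itemize}
If $R$ is semilocal or Euclidean, then $S_j=\SL(H_j)$. If $R$ is a field, then $\cA(R)$ is the amalgam $\cA^\pi$ of \cite{BH}.

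Two groups enter the answer. The first is $\bSt(R)$, the Steinberg group of type $C_n$ over $R$ with the relations of the matrix groups $S_j$ imposed on the long root elements (Definition~\ref{def:st}). For many rings it is simply $\Sp(V)$. The second is the Coxeter group $W$ with diagram
\[
\begin{array}{ccccccccccc}
\sa_1&&&&\sa_2&&&&&&\sa_n\\
|&&&&|&&&&&&|\\
\sbb_1&-&\scc_1&-&\sbb_2&-&\scc_2&-\cdots-&\scc_{n-1}&-&\sbb_n
\end{array}
\]
It maps onto $\Sp_{2n}(2)$ by $\sa_i\mapsto T_{e_i}(1)$, $\sbb_i\mapsto T_{f_i}(1)$, $\scc_i\mapsto T_{e_i+e_{i+1}}(1)$. Let $D$ be the kernel. For $n=2$ we have $W=\Sym_6$ and $D=1$. For $n=3$ the diagram is $\widetilde E_7$, so $D$ is infinite for all $n\ge3$.

Let $\Omega$ be the profinite set of ring homomorphisms $R\to\FF_2$. For a group $X$, let $\cC(\Omega,X)$ be the group of locally constant maps $\Omega\to X$. If $\Omega$ is finite, this is $X^{|\Omega|}$. Reduction of matrices maps $\bSt(R)$ to $\cC(\Omega,\Sp_{2n}(2))$. We prove the following.

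\begin{thm}\label{thm:main}
For every commutative ring $R$ and every $n\ge2$, the universal completion of $\cA(R)$ is the fibre product
\[
\bSt(R)\times_{\cC(\Omega,\,\Sp_{2n}(2))}\cC(\Omega,W).
\]
In particular it is an extension of $\bSt(R)$ with kernel $\cC(\Omega,D)$. This kernel is trivial if $n=2$ or $R$ has no residue field $\FF_2$, and is infinite otherwise.
\end{thm}

\begin{cor}\label{cor:main}
Let $R$ be $\ZZ$, or $\FF_q[t]$, or a semilocal ring generated by its units, for instance any field or local ring.
\begin{itemize}
\item[\rm(a)] $\Sp_{2n}(R)$ is the universal completion of $\cA(R)$ if and only if $n=2$ or $R$ has no residue field $\FF_2$.
\item[\rm(b)] If $R$ is $\ZZ$ or a local ring with residue field $\FF_2$, then the universal completion is $\Sp_{2n}(R)\times_{\Sp_{2n}(2)}W$. For $R=\FF_2$ it is $W$.
\end{itemize}
\end{cor}

For fields other than $\FF_2$, part (a) is the theorem of Blok and Hoffman, which we do not use. We also find the relations that the amalgam lacks. They are $\delta(a,b)=1$, where $\delta(a,b)$ is an explicit word supported on three consecutive planes (Definition~\ref{def:delta} and Proposition~\ref{prop:st}).

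The closest earlier work over rings is Allcock's Curtis-Tits presentation of Steinberg groups \cite{Al}. Its pieces are whole Steinberg groups of rank two, whereas $\cA(R)$ contains no pair of opposite short root groups. Over $\ZZ$, Digne and Kassel \cite{DK} relate symplectic Steinberg groups to braid and Artin groups. The diagram of $W$ is that of Lickorish's generators of the mapping class group.

Several of our tools are borrowed. Constructing missing root elements by commutators and conjugation is standard in the theory of Steinberg groups; see \cite{St71,La}. The ideal generated by the elements $a^2-a$, which controls our obstruction, occurs in the work of van der Kallen and Stein on Schur multipliers \cite{KS}. We also use the double ring of relative $K$-theory, Lavrenov's centrality theorem \cite{La}, and Mac Lane's obstruction class \cite{ML}.

Section~\ref{sec:prelim} collects the known facts that we need. Section~\ref{sec:low} contains the calculations in two and three planes. In Section~\ref{sec:root} we construct root elements and obtain $\bSt(R)$ as the quotient of the universal completion by a subgroup $L$. In Section~\ref{sec:cong} we show that $L$ centralizes a congruence subgroup $K$. Section~\ref{sec:two} deals with $\FF_2$. In Section~\ref{sec:proof} we show that $K\cap L=1$ and deduce Theorem~\ref{thm:main}.

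\section{Preliminaries}\label{sec:prelim}
We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. For $g\in\Sp(V)$ we have ${}^gT_u(a)=T_{gu}(a)$ and ${}^gT(u,v)=T(gu,gv)$. If $v$ and $v'$ are orthogonal to $u$, then
\begin{equation}\label{eq:matrix}
\begin{aligned}
T(u,v)T(u,v')&=T(u,v+v')\,T_u(\omega(v,v')),\\
T_{v+bu}(c)&=T_v(c)\,T(u,bcv)\,T_u(b^2c).
\end{aligned}
\end{equation}
The group $M_{ik}$ is abelian, $S_{jl}=S_j\times S_l$ for $j\neq l$, and $Q_{ij}=M_i\times S_j$ for $j\notin\{i,i+1\}$. If $\{j,l\}=\{i,i+1\}$, then $Q_{ij}$ is a Heisenberg group extended by $S_j$:
\[
Q_{ij}=\{T(e_l,v)T_{e_l}(a)\mid v\in H_j,\ a\in R\}\rtimes S_j.
\]

Throughout, $G=G(R)$ is the universal completion of $\cA(R)$. Thus $G$ is generated by the $S_j$ and $M_i$, subject to the relations that hold in the members. Let $\pi\colon G\to\Sp(V)$ be the natural map. It is injective on each member, so we regard the members as subgroups of $G$. We put
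\[
J=\sum_{a\in R}(a^2-a)R.
\]
The ring $R/J$ is Boolean, and $J=R$ if and only if $\Omega$ is empty.

\begin{defn}
Suppose that a group comes with a homomorphism to $\Sp(V)$. The image of an element is its \emph{matrix}. A subgroup is \emph{faithful} if the homomorphism is injective on it.
\end{defn}

Identities in a faithful subgroup can be checked on matrices. In particular, an element with trivial matrix centralizes every faithful subgroup that it normalizes.

Give $e_i$ the weight $\ep_i$ and $f_i$ the weight $-\ep_i$, and consider the root system $\{\pm2\ep_i,\pm\ep_i\pm\ep_j\}$ of type $C_n$. Put $X_\alpha(a)=T_p(a)$ if $\alpha$ is twice the weight of the basis vector $p$. Put $X_\alpha(a)=T(p,aq)$ if $\alpha$ is the sum of the weights of basis vectors $p,q$ in different planes.

\begin{defn}\label{def:st}
The \emph{Steinberg group} $\St(R)=\St(C_n,R)$ has generators $x_\alpha(a)$. The \emph{Steinberg relations} say that these are additive in $a$ and that, for $\alpha\ne-\beta$, the commutator $[x_\beta(b),x_\alpha(a)]$ is given by the Chevalley formula for the matrices $X_\gamma$. The group $\bSt(R)$ is obtained by also killing, for each $j$, every word in the $x_{\pm2\ep_j}(a)$ whose matrix is trivial.
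\end{defn}

We use the following known facts.
\begin{itemize}
\item[(F1)] Let $I$ be an ideal and $\Phi^+$ a positive system. Elements $y_\alpha(a)$, for $\alpha\in\Phi^+$ and $a\in I$, that have matrices $X_\alpha(a)$ and satisfy the Steinberg relations generate a faithful group. Indeed, every word can be collected into an ordered product over $\Phi^+$.
\item[(F2)] The Weyl element $x_\alpha(1)x_{-\alpha}(\pm1)x_\alpha(1)$ of $\St(R)$, with the sign that makes its matrix monomial, permutes the $x_\beta(a)$ by conjugation as its matrix permutes the $X_\beta(a)$ \cite[\S3]{St71}.
\item[(F3)] For $n\ge3$ and every commutative ring $R$, the kernel of $\St(R)\to\Sp_{2n}(R)$ is central \cite{La}.
\item[(F4)] For the rings in Corollary~\ref{cor:main} we have $\bSt(R)=\Sp_{2n}(R)$. Indeed, the map $\St(R)\to\Sp_{2n}(R)$ is onto for semilocal and Euclidean rings. For a semilocal ring generated by its units, the kernel is generated by the Steinberg symbols of one long root \cite[Theorem 2.13]{St73}. For $\ZZ$ it is generated by the fourth power of the Weyl element of a long root \cite[Korollar 3.2]{Be}. For $\FF_q[t]$ it is trivial by a theorem of Rehmann; see \cite[Lemma 6.2]{KLPV}.
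\end{itemize}

Finally, a \emph{crossed module} is a homomorphism $\partial\colon M\to P$ with an action of $P$ on $M$ such that $\partial({}^pm)={}^p\partial(m)$ and ${}^{\partial(m)}m'=mm'm^{-1}$. Suppose that $P$ acts trivially on $A=\ker\partial$, and let $\Gamma$ be the cokernel. Choose a section $s\colon\Gamma\to P$ and elements $f(g,h)\in M$ with $\partial f(g,h)=s(g)s(h)s(gh)^{-1}$. The equation
\[
{}^{s(g)}f(h,k)\,f(g,hk)=\kappa(g,h,k)\,f(g,h)\,f(gh,k)
\]
defines a class $\kappa\in\HH^3(\Gamma;A)$, which is natural for morphisms of crossed modules; see \cite{ML} or \cite[IV.5]{Br}.
\begin{itemize}
\item[(F5)] If $\kappa=0$, then there is a central extension $\widehat P$ of $P$ by $A$ in which the preimage of $\partial M$ is $M$, the projection restricts to $\partial$, and conjugation induces the given action on $M$.
\end{itemize}
To see this, choose $s$ and $f$ normalized and with trivial cocycle. Then take $\widehat P=M\times\Gamma$ with the product $(m,g)(m',h)=(m\cdot{}^{s(g)}m'\cdot f(g,h),gh)$ and the projection $(m,g)\mapsto\partial(m)s(g)$.

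\section{The amalgam in low rank}\label{sec:low}
\subsection{Two adjacent planes}
\begin{defn}
The vectors in $P_i=S_ie_i$ are called \emph{primitive}. A pair $(se_i,sf_i)$ with $s\in S_i$ is a \emph{standard pair}. For $u\in P_i$ we write $t_u(a)$ for the element $T_u(a)$ of $S_i\le G$.
\end{defn}

If $(u,u')$ is a standard pair, then so are $(u',-u)$, $(u+au',u')$ and $(u,u'+au)$.

Let $|i-j|=1$, $u=se_i$ and $v=s'e_j$, where $s\in S_i$ and $s'\in S_j$. Define $x(u,v;a)=x(v,u;a)\in G$ as the conjugate by $ss'$ of the element $T(e_i,ae_j)$ of $M_{\min(i,j)}$. This does not depend on $s$ and $s'$, because $S_i$ commutes with $S_j$, the stabilizer of $e_i$ in $S_i$ is $t_{e_i}(R)$, and $M_{\min(i,j)}$ is abelian. Put
\[
N(u,j)=\langle t_u(a),\,x(u,v;a)\mid v\in P_j,\ a\in R\rangle.
\]
The group $N(u,j)\rtimes S_j$ is the conjugate by $s$ of a member. Hence it is faithful, and $t_u(R)$ is central in it. Let $(e,f)$ be a standard pair in $H_j$ and let $v,p\in P_j$. From (\ref{eq:matrix}) we get
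\begin{align}
x(u,e;a)\,x(u,f;b)&=x(u,v;c)\,t_u(ab)&&\text{if }ae+bf=cv,\label{eq:H}\\
{}^{x(u,v;a)}t_p(c)&=t_p(c)\,x(u,p;acd)\,t_u(a^2cd^2)&&\text{where }d=\omega(v,p).\label{eq:C}
\end{align}
Also $x(u,-v;a)=x(u,v;-a)$.

Put $G_k=\langle S_k,M_k,S_{k+1}\rangle\le G$. It commutes with $S_l$ for $l\notin\{k,k+1\}$, and with $G_l$ for $|k-l|\ge2$. Its \emph{root elements} are the $t_p(a)$ and $x(p,q;a)$, where $p,q$ are basis vectors of $H_k\oplus H_{k+1}$.

\begin{lem}\label{lem:two}
The root elements of $G_k$ satisfy the Steinberg relations of type $C_2$. There is an element $\sigma_k\in G_k$ whose matrix interchanges $(e_k,f_k)$ with $(e_{k+1},f_{k+1})$ and such that
\[
{}^{\sigma_k}t_p(a)=t_{\sigma_kp}(a),\qquad {}^{\sigma_k}x(u,v;a)=x(\sigma_ku,\sigma_kv;a)
\]
for all primitive $p$ and all $u\in P_k$, $v\in P_{k+1}$.
\end{lem}
\begin{proof}
All terms of the relation for two long roots lie in $S_k\times S_{k+1}$. All terms of the relation for any other pair of non-opposite roots lie in one group $N(u,j)\rtimes S_j$, with $u$ a basis vector. These groups are faithful, so the relations hold.

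The required permutation matrix is the matrix of a product of Weyl elements of $\St(C_2,R)$. Let $\sigma_k$ be the image of that product. By (F2) the formulas hold for basis vectors, and conjugation by $S_k\times S_{k+1}$ gives the general case.
\end{proof}

\subsection{Three consecutive planes}
In this subsection $(i,j,k)$ is a triple of consecutive indices, in increasing or decreasing order. Let $u\in P_i$ and $w\in P_k$. The member $M_{j-1,j}$ is abelian. Conjugating by $S_i\times S_j\times S_k$, we find that
\begin{equation}\label{eq:comm}
[x(u,v;a),x(w,v;b)]=1\qquad\text{for all }v\in P_j.
\end{equation}
Moreover, $t_u(R)$ and $t_w(R)$ commute with both $N(u,j)$ and $N(w,j)$.

\begin{lem}\label{lem:z}
There are elements $z(u,w;a)=z(w,u;a)$ of $G$, additive in $a$ and with matrix $T(u,aw)$, such that
\[
[x(u,v;a),x(w,v';b)]=z(u,w;ab\,\omega(v,v'))\qquad\text{for all }v,v'\in P_j.
\]
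They commute with $N(u,j)$, $N(w,j)$ and $S_j$.
\end{lem}
\begin{proof}
Fix a standard pair $(e,f)$ in $H_j$. Put $A=x(u,e;a)$, $A'=x(u,f;ar)$, $B=x(w,e;b)$ and $B'=x(w,f;br)$. By (\ref{eq:comm}) we have $[A,B]=[A',B']=1$. By (\ref{eq:H}) and (\ref{eq:comm}) for $v=e+rf$, the element $AA'$ commutes with $B'B$. Hence $AB'A'B=B'ABA'$, that is,
\[
[x(u,e;-a),x(w,f;-br)]=[x(w,e;b),x(u,f;ar)].
\]
Taking first $a=1$ and then $b=1$, we find a function $z\colon R\to G$ with
\[
[x(u,e;a),x(w,f;b)]=z(ab)=[x(w,e;b),x(u,f;a)].
\]
The element $x(u,f;c)$ commutes with $x(w,f;b)$, and it commutes with $x(u,e;a)$ modulo $t_u(R)$. So it commutes with the left hand side. The same holds for $x(w,e;c)$. From the right hand side we see in the same way that $x(u,e;c)$ and $x(w,f;c)$ commute with $z(R)$.

Thus $z(R)$ is central in $\langle N(u,j),N(w,j)\rangle$, and the commutator map on $N(u,j)\times N(w,j)$ is bimultiplicative. This gives additivity and the stated formula. Since $S_j$ preserves $\omega$, it centralizes $z(R)$.
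\end{proof}

The formula also shows that $z(-u,w;a)=z(u,w;-a)$, and that ${}^sz(u,w;a)=z(su,sw;a)$ for $s\in S_i\times S_k$.

\begin{defn}\label{def:delta}
For a standard pair $(u,u')$ in $H_i$, vectors $e\in P_j$ and $w\in P_k$, and $a,b\in R$, put
\[
\delta(a,b)=[x(u,e;a),z(u',w;b)]\;x(w,e;-ab).
\]
Its matrix is trivial. Let $L$ be the normal closure in $G$ of all these elements, for all triples $(i,j,k)$. For $n=2$ we have $L=1$.
\end{defn}

\begin{lem}\label{lem:delta}
Put $\zeta=z(u',w;b)$.
\begin{itemize}
\item[\rm(a)] The element $\delta(a,b)$ does not depend on $e$, and
\[
{}^{x(u,e;a)}\zeta=\delta(a,b)\,\zeta\,x(w,e;ab),\qquad
{}^{t_u(a)}\zeta=\delta(a,b)\,\zeta\,z(u,w;ab)\,t_w(ab^2).
\]
\item[\rm(b)] If $ab\in J$, then $\delta(a,b)=1$.
\item[\rm(c)] The element $\delta(a,b)$ commutes with $S_j$, with $N(w,j)$, and with $t_u(-1)x(u,e;1)$.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:z} the group $F=N(w,j)\times z(u,w;R)$ is faithful and normalized by $N(u,j)$. So $N(u,j)$ acts by conjugation on the left cosets of $F$. Let $N_b$ be the stabilizer of $\zeta F$. We claim that
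\begin{equation}\label{eq:key}
t_u(-a)\,x(u,e;ac)\in N_b\qquad\text{whenever $a\in R$, $e\in P_j$ and $b\in cR$.}
\end{equation}
Write $b=cd$, complete $e$ to a standard pair $(e,f)$, and put $y=x(w,f;d)\in F$. By (\ref{eq:H}),
\[
x(u,e;ac)\,x(u',e;c)=x(u'+au,e;c)\,t_e(ac^2).
\]
We conjugate $y$ by both sides. Since $x(u',e;c)$ takes $y$ to $\zeta y$, the left side gives an element of $({}^{x(u,e;ac)}\zeta)F$. On the right, $t_e(ac^2)$ takes $y$ to $y'=x(w,f+ac^2e;d)\in F$. The other factor takes $y'$ to $z(u'+au,w;b)y'=({}^{t_u(a)}\zeta)y'$. So $x(u,e;ac)$ and $t_u(a)$ move $\zeta F$ to the same coset, as claimed.

(a) The first formula is the definition of $\delta(a,b)$, because $\zeta$ commutes with $N(w,j)$. By (\ref{eq:key}) with $c=1$ it gives
\begin{equation}\label{eq:coset}
{}^{t_u(a)}(\zeta F)=\delta(a,b)\,\zeta F.
\end{equation}
As $F$ is faithful, only one element with trivial matrix can stand in place of $\delta(a,b)$ here. So $\delta(a,b)$ does not depend on $e$. Comparing matrices in (\ref{eq:coset}) gives the second formula.

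(b) Put $g(v,a)=t_u(-a)x(u,v;a)\in N_b$. By (\ref{eq:H}),
\[
g(e,a)\,g(f,ar)\,g(e+rf,a)^{-1}=t_u((a^2-a)r),
\]
so $t_u(J)\le N_b$. Next, $N_b$ contains $g(e,ab)$, and by (\ref{eq:key}) with $c=b$ it contains $t_u(-a)x(u,e;ab)$. Hence it contains $t_u(a-ab)$. If $ab\in J$, it follows that $t_u(a)\in N_b$, and (\ref{eq:coset}) gives $\delta(a,b)=1$.

(c) Conjugation by $S_j$ changes only $e$, so it fixes $\delta(a,b)$. The groups $t_w(R)$ and $x(w,e;R)$ commute with each of $x(u,e;a)$, $\zeta$ and $x(w,e;-ab)$, and $e$ is arbitrary. Finally, $N_b$ commutes with $t_u(a)$, so it centralizes $\delta(a,b)$ by the uniqueness in (\ref{eq:coset}).
\end{proof}

\section{Root elements}\label{sec:root}
We treat two cases at once. Either we work in $G$ and put $I=J$, or we work in $G/L$ and put $I=R$. In both cases $\delta(a,b)=1$ for $b\in I$.

\begin{lem}\label{lem:heis}
Let $(i,j,k)$ be consecutive and let $w\in P_k$. The group generated by $t_w(I)$, the $x(v,w;I)$ with $v\in P_j$, and the $z(u,w;I)$ with $u\in P_i$ is faithful and is normalized by $G_{\min(i,j)}$.
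\end{lem}
\begin{proof}
For every standard pair $(u,u')$ in $H_i$, every $a\in R$ and every $b\in I$, Lemma~\ref{lem:delta} gives
\[
z(u'+au,w;b)=z(u',w;b)\,z(u,w;ab)\,t_w(ab^2).
\]
The left side is additive in $b$. Taking $a=1$, we see that $z(u,w;I)$ and $z(u',w;I)$ commute modulo $t_w(I)$. Hence $Z=z(u,w;I)\,z(u',w;I)\,t_w(I)$ is a faithful group. The displayed formula for the pairs $(u,u')$ and $(u',-u)$ shows that $t_u(R)$ and $t_{u'}(R)$ normalize $Z$. So $S_i$ normalizes $Z$, and $Z$ contains $z(p,w;I)$ for all $p\in P_i$.

The group in the statement is the product of $Z$ with a subgroup of $N(w,j)$. The two factors commute, and their matrix groups meet in $T_w(I)$, so the product is faithful. It is normalized by $S_i$ and $S_j$, and by $x(u,e;R)$ because of Lemmas~\ref{lem:z} and~\ref{lem:delta}(a). These generate $G_{\min(i,j)}$.
\end{proof}

Let $\Lambda$ be the group generated by all $S_j$ and $\sigma_k$.

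\begin{prop}\label{prop:y}
For $a\in I$ and primitive vectors $p,q$ in different planes there are elements $y(p,q;a)=y(q,p;a)$ with matrix $T(p,aq)$. They equal $x(p,q;a)$ or $z(p,q;a)$ when those are defined, and they have the following properties.
\begin{itemize}
\item[\rm(a)] ${}^\lambda y(p,q;a)=y(\lambda p,\lambda q;a)$ for all $\lambda\in\Lambda$.
\item[\rm(b)] $G_k$ centralizes $y(p,q;a)$ if $p,q\notin P_k\cup P_{k+1}$.
\item[\rm(c)] If $p\notin P_k\cup P_{k+1}$, then $t_p(I)$ and the $y(p,q;I)$ with $q\in P_k\cup P_{k+1}$ generate a faithful group normalized by $G_k$.
\end{itemize}
\end{prop}
\begin{proof}
For $l<m$ let $Y_{lm}$ denote the family of elements with $p\in P_l$ and $q\in P_m$. When we say that conjugation carries one family to another, we mean that it does so as in (a). Let $Y_{l,l+1}$ be the family $x$, and define $Y_{l,m+1}={}^{\sigma_m}Y_{lm}$. By Lemma~\ref{lem:two}, (a) holds for $\lambda$ in any $S_j$.

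By Lemma~\ref{lem:heis}, $\sigma_{l+1}$ interchanges $Y_{l,l+1}$ with the family $z$, which therefore is $Y_{l,l+2}$. By the same lemma $\sigma_l$ interchanges $Y_{l,l+2}$ with $Y_{l+1,l+2}$. Let $m\ge l+2$. Conjugating the second statement by $\sigma_{m-1}\cdots\sigma_{l+2}$, which commutes with $\sigma_l$, we see that $\sigma_l$ interchanges $Y_{lm}$ and $Y_{l+1,m}$. Conjugating the first statement, with $m-2$ in place of $l$, by $\sigma_l\cdots\sigma_{m-3}$, we then see that $\sigma_{m-1}$ interchanges $Y_{l,m-1}$ and $Y_{lm}$. Together with Lemma~\ref{lem:two}, this proves (a) for $\sigma_k$ and $Y_{lm}$ whenever $\{l,m\}$ meets $\{k,k+1\}$. The remaining case of (a) will follow from (b).

The $\sigma_h$ with $|h-k|\ge2$ commute with $G_k$. With them we can move an index below $k$ to $k-1$, and an index above $k+1$ to $k+2$. This reduces (c) to Lemma~\ref{lem:heis}. Part (b) is clear if $l$ and $m$ lie on the same side of $\{k,k+1\}$. Otherwise it reduces to the case $p\in P_{k-1}$, $q\in P_{k+2}$. Conjugating the formula of Lemma~\ref{lem:z} by $\sigma_{k+1}$ gives
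\[
y(p,q;a)=[x(p,e_k;1),y(f_k,q;a)].
\]
The element $x(e_k,e_{k+1};r)$ commutes with the first entry by (\ref{eq:comm}). By (c) it conjugates the second entry to $y(f_k,q;a)\,x(e_{k+1},q;ra)$. The new factor lies in $G_{k+1}$, so it commutes with the first entry, and the commutator is unchanged. Since $S_k$ and $S_{k+1}$ also centralize $y(p,q;a)$, so does $G_k$.
\end{proof}

\begin{defn}
For a root $\alpha$ and $a\in I$, let $y_\alpha(a)$ be the element $t_p(a)$ or $y(p,q;a)$, where $p$ and $q$ are the basis vectors belonging to $\alpha$. For $r\in R$, a \emph{lift} of $X_\beta(r)$ is an element with this matrix that is conjugate, by a word in the $\sigma_h$, to a root element of some $G_k$.
\end{defn}

Lifts always exist, and $y_\alpha(a)$ is a lift of $X_\alpha(a)$.

\begin{cor}\label{cor:chev}
Let $g$ be a lift of $X_\beta(r)$, let $\alpha\ne-\beta$, and let $a\in I$. Then $[g,y_\alpha(a)]$ is the product of elements of the groups $y_\gamma(I)$ prescribed by the Chevalley formula. In particular, for any positive system $\Phi^+$, the group $U_I=\langle y_\alpha(I)\mid\alpha\in\Phi^+\rangle$ is faithful and is normalized by all lifts of $X_\beta(r)$ with $\beta\in\Phi^+$.
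\end{cor}
\begin{proof}
By Proposition~\ref{prop:y}(a) we may assume that $g$ is a root element of $G_k$. If $\alpha$ involves only $\ep_k$ and $\ep_{k+1}$, use Lemma~\ref{lem:two}. If it involves neither, then $G_k$ centralizes $y_\alpha(a)$. In the remaining case use Proposition~\ref{prop:y}(c). The last statement follows from (F1).
\end{proof}

\begin{prop}\label{prop:st}
We have $G/L\cong\bSt(R)$.
\end{prop}
\begin{proof}
Take $I=R$. By Corollary~\ref{cor:chev}, and since the $S_j$ are faithful, $x_\alpha(a)\mapsto y_\alpha(a)$ defines a homomorphism $\bSt(R)\to G/L$.

Conversely, every member is generated by root subgroups. The corresponding root subgroups of $\bSt(R)$ generate a faithful group: it is the product of a unipotent group as in (F1) with at most two commuting groups $S_j$ that normalize it. So we get a homomorphism $G\to\bSt(R)$. Its image contains the root subgroups of the simple roots and their negatives, so it is onto.

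Each $\delta(a,b)$ is conjugate under $S_i\times S_j\times S_k$ to the one with $(u,u',e,w)=(e_i,f_i,e_j,e_k)$. That one is a word in root elements for $\ep_j\pm\ep_i$ and $\ep_k\pm\ep_j$. These roots lie in a positive system, so the word vanishes in $\bSt(R)$ by (F1). We obtain a surjection $G/L\to\bSt(R)$. Its composite with the first map is the identity on the members, so it is an isomorphism.
\end{proof}

If $n=2$ or $J=R$, then $L=1$ and we have already shown that $G=\bSt(R)$. It remains to determine $L$ in the other cases.

\section{The congruence subgroup}\label{sec:cong}
In this section $n\ge3$, and we work in $G$ with $I=J$.

\begin{defn}
Let $K\le G$ be generated by all $t_p(c)$ and $y(p,q;c)$ with $p,q$ primitive and $c\in J$.
\end{defn}

By (\ref{eq:H}) and Proposition~\ref{prop:y}(a), the group $K$ is already generated by the $t_p(J)$ with $p$ primitive and the $y_\gamma(J)$ with $\gamma$ a short root.

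\begin{lem}\label{lem:normal}
The subgroup $K$ is normal in $G$.
\end{lem}
\begin{proof}
It is normalized by $\Lambda$, so it suffices to consider $g=x(e_k,e_{k+1};r)$. By (\ref{eq:C}) and Corollary~\ref{cor:chev}, $g$ conjugates into $K$ every $t_p(J)$, and every $y_\gamma(J)$ except perhaps $x(f_k,f_{k+1};J)$. Let $c\in J$ and $h=x(e_k,f_{k+1};1)$. Then
\[
{}^ht_{f_k}(c)=t_{f_k}(c)\,x(f_k,f_{k+1};c)\,t_{f_{k+1}}(c),\qquad
gh=x(e_k,f_{k+1}+re_{k+1};1)\,t_{e_k}(r).
\]
The second equation and (\ref{eq:C}) show that ${}^{gh}t_{f_k}(c)\in K$. The first then shows that ${}^gx(f_k,f_{k+1};c)\in K$.
\end{proof}

\begin{prop}\label{prop:KL}
We have $[K,L]=1$.
\end{prop}
\begin{proof}
Since $K$ is normal, it suffices to show that $\delta=\delta(a,b)$ centralizes $K$ when $(u,u')$, $(e,f)$ and $(w,w')$ are the given bases of $H_i$, $H_j$ and $H_k$. We have
\[
\delta=[x(u,e;a),\zeta]\,x(w,e;-ab),\qquad \zeta=[x(u',e;1),x(w,f;b)].
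\]
Thus $\delta$ lies in the group $X$ generated by $x(u,e;R)$, $x(u',e;R)$, $x(w,e;R)$ and $x(w,f;R)$. Recall that $\delta$ centralizes each faithful subgroup that it normalizes, and that it commutes with $S_j$. We go through the generators of $K$. Throughout, $c\in J$.

(1) Generators that involve none of $H_i,H_j,H_k$ commute with $X$. Let $p$ be a basis vector outside these planes. By Corollary~\ref{cor:chev}, the group generated by $t_p(J)$ and the $y(p,q;J)$, with $q$ a basis vector inside them, is faithful and normalized by $X$. So $\delta$ centralizes it.

(2) Let $U$ be generated by the $y_\gamma(J)$ with
\[
\gamma\in\{2\ep_k,\ 2\ep_j,\ \ep_k\pm\ep_j,\ \ep_k\pm\ep_i,\ \ep_j\pm\ep_i\}.
\]
By Corollary~\ref{cor:chev} it is faithful and normalized by $X$ and $S_i$. The matrix groups of $U$ and $S_i$ meet trivially, so $U\rtimes\langle t_p(J)\mid p\in P_i\rangle$ is faithful. By (\ref{eq:C}) this group is normalized by $X$. Hence $\delta$ centralizes it and its conjugates under $S_j$.

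We are left with the $y_\gamma(J)$ for $\gamma=-\ep_k\pm\ep_j$ and $\gamma=-\ep_k\pm\ep_i$, and with the $t_q(J)$ for $q\in P_k$.

(3) Let $A$ be generated by the $t_p(J)$ and $y(p,q;J)$ with $p,q\in\{u',e,w'\}$. By Corollary~\ref{cor:chev} it is faithful and normalized by $x(u,e;R)$ and $x(w,e;R)$. We show that $\zeta$ normalizes it too. By Lemma~\ref{lem:z}, $\zeta$ commutes with $N(u',j)$ and $t_e(J)$. Apply Lemma~\ref{lem:delta}(a),(b) to the triple $(k,j,i)$, the standard pair $(-w',w)$ and the vector $u'$. For $v\in P_j$ this gives
\begin{align*}
\zeta^{-1}x(w',v;c)\,\zeta&=x(u',v;-bc)\,x(w',v;c),\\
\zeta^{-1}t_{w'}(c)\,\zeta&=z(u',w';-bc)\,t_{u'}(b^2c)\,t_{w'}(c).
\end{align*}
Inserting the first formula into $z(u',w';c)=[x(u',e;1),x(w',f;c)]$, we get
\[
\zeta^{-1}z(u',w';c)\,\zeta=t_{u'}(-2bc)\,z(u',w';c).
\]
As $b$ is arbitrary, $\zeta$ normalizes $A$. So $\delta$ centralizes $A$ and its conjugates under $S_j$. This covers $\gamma=-\ep_k\pm\ep_j$ and $\gamma=-\ep_k-\ep_i$, as well as $t_{w'}(J)$.

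(4) For $\gamma=-\ep_k+\ep_i$ we have $y_\gamma(c)=[t_u(-1)x(u,e;1),\,x(w',f;c)]$. The element $\delta$ commutes with the first entry by Lemma~\ref{lem:delta}(c), and with the second by (3).

(5) Let $q=rw+r'w'\in P_k$. By (\ref{eq:H}) we have $x(e,q;1)=x(e,w;r)\,x(e,w';r')\,t_e(-rr')$. Conjugate $t_f(c)$ by both sides and put $v=f-rr'e$. By (\ref{eq:C}),
\[
t_f(c)\,x(q,f;c)\,t_q(c)={}^{x(e,w;r)}\bigl(t_v(c)\,x(w',v;r'c)\,t_{w'}(r'^2c)\bigr).
\]
By Lemma~\ref{lem:delta}(c) and (3), $\delta$ commutes with the right side. It also commutes with $t_f(c)$ and $x(q,f;c)$, which lie in $\langle t_f(J),x(w,f;J),x(w',f;J)\rangle$. Hence it commutes with $t_q(c)$.
\end{proof}

\begin{lem}\label{lem:central}
The group $K\cap L$ is central in $G$.
\end{lem}
\begin{proof}
By Propositions~\ref{prop:st} and~\ref{prop:KL}, the group $\bSt(R)=G/L$ acts on $K$ by conjugation. Consider the ring $R'=\{(r+a,r)\mid r\in R,\ a\in J\}\subseteq R\times R$ and the homomorphism
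\[
\theta\colon K\rtimes\bSt(R)\to\Sp_{2n}(R'),\qquad (y,g)\mapsto(\pi(y)\pi(g),\pi(g)).
\]
It sends $(y_\alpha(a),x_\alpha(r))$ to $X_\alpha((r+a,r))$. For every positive system, Corollary~\ref{cor:chev} shows that $U_J\rtimes U_R$ is a subgroup on which $\theta$ is injective. Any two non-opposite roots lie in a positive system, so the elements $(y_\alpha(a),x_\alpha(r))$ satisfy the Steinberg relations over $R'$. They generate $K\rtimes\bSt(R)$.

We obtain a surjection $\St(R')\to K\rtimes\bSt(R)$ whose composite with $\theta$ is the natural map. By (F3) for $R'$, the kernel of $\theta$ is central. This kernel contains $K\cap L$, on which $G$ therefore acts trivially.
\end{proof}

\section{The field with two elements}\label{sec:two}
\begin{lem}\label{lem:W}
We have $G(\FF_2)=W$, and under this identification $L=D$.
\end{lem}
\begin{proof}
Over $\FF_2$ the transvections assigned to the generators of $W$ satisfy the Coxeter relations. In their terms $S_j=\langle\sa_j,\sbb_j\rangle$ and $M_i=\langle\sa_i,\scc_i,\sa_{i+1}\rangle$. So each member is a quotient of a standard parabolic subgroup of $W$. The type of this subgroup is $A_2$ for $S_j$, $A_1^3$ for $M_i$, $A_2^2$ for $S_{jl}$, $A_1^5$ or $A_1^6$ for $M_{ik}$, and $A_1^3\times A_2$ or $A_3\times A_1$ for $Q_{ij}$. In each case the orders agree. Thus the relations in the members follow from the Coxeter relations. Conversely, any two generators lie in a common member. Hence $G(\FF_2)=W$. The last statement follows from Proposition~\ref{prop:st} and (F4).
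\end{proof}

Now let $n\ge3$. The generators $\sa_1,\sbb_1,\scc_1,\sbb_2,\sa_2,\scc_2,\sbb_3$ form a diagram of type $E_7$. Recall that $W(E_7)\cong\ZZ/2\ZZ\times\Sp_6(2)$, and that $\Sp_6(2)$ is simple with Schur multiplier of order $2$ \cite{At}. The image of $W(E_7)$ in $\Sp_{2n}(2)$ is non-abelian and lies in $\Sp(H_1\oplus H_2\oplus H_3)$. It follows that
\begin{equation}\label{eq:split}
\text{the map $W\to\Sp_{2n}(2)$ splits over the standard subgroup $\Sp_6(2)$.}
\end{equation}

We need two homological lemmas. The first rests on a special case of Howlett's computation of the multipliers of Coxeter groups \cite{Ho}, which we prove directly.

\begin{lem}\label{lem:H2}
Let $\widehat W$ be a central extension of $W$ by $\QZ$.
\begin{itemize}
\item[\rm(a)] The commutator of preimages of two distinct non-adjacent generators is an element $\tau$ of order at most $2$ that does not depend on the pair. If $\tau$ is trivial, then the extension splits.
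\item[\rm(b)] If $n=3$, then $\widehat W$ is the pullback of a central extension of $\Sp_6(2)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) For a generator $s$, the commutator with a preimage of $s$ defines a homomorphism $C_W(s)\to\QZ$. So the commutator of a pair $\{s,t\}$ has order at most $2$. It does not change if we replace $t$ by a neighbour $t'$ that is also non-adjacent to $s$, since $t$ and $t'$ are conjugate in $C_W(s)$.

Given a pair, take the vertex nearer to $\sa_1$ and move it towards $\sa_1$ in this way. This is blocked only for a pair $\{\sa_i,\scc_i\}$ with $i\ge 2$, and there we first move $\scc_i$ to $\sbb_{i+1}$. Once one vertex is $\sa_1$, the other can be moved to $\scc_1$. So all pairs have the same commutator.

As the diagram is a tree, we can choose preimages of the generators one after the other so that the braid relations hold. These preimages are conjugate, so they have the same square in $\QZ$. Multiplying all of them by one element of $\QZ$ makes this square trivial. If $\tau$ is trivial, they now define a splitting.

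(b) By (a) the group $\HH^2(W;\QZ)$ has order at most $2$. By (\ref{eq:split}), inflation embeds $\HH^2(\Sp_6(2);\QZ)\cong\ZZ/2\ZZ$ in it.
\end{proof}

The second lemma uses the familiar reduction to a wreath product, as in Quillen's work on the cohomology of finite linear groups. Homology has integer coefficients.

\begin{lem}\label{lem:H3}
Let $\Gamma=\Sp_{2n}(2)^m$ with $n\ge3$. Then $\HH_3(\Gamma)$ is generated by the images of the third homology groups of a Sylow $2$-subgroup and of $\Sp_6(2)^m$.
\end{lem}
\begin{proof}
Since $\Sp_{2n}(2)$ is perfect, the K\"unneth formula reduces us to $m=1$. A subgroup of index prime to $p$ maps onto the $p$-part of homology. This settles $p=2$.

Let $p$ be an odd prime dividing $|\Gamma|$, let $d$ be the order of $4$ modulo $p$, and let $h=\lfloor n/d\rfloor$. The $p$-part of $|\Gamma|=2^{n^2}\prod_{i=1}^n(4^i-1)$ equals that of $(4^d-1)^h\,h!$. Let $T\le\Sp_{2d}(2)$ be $\SL_2(2^d)$ extended by its field automorphisms. Then $T\wr\Sym_h$ has index prime to $p$ in $\Gamma$.

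As $d<p$, a Sylow $p$-subgroup of $T$ is a cyclic subgroup $\langle z\rangle$ of $\SL_2(2^d)$. The Frobenius image of $z$ has the same trace as $z^2$, so $z$ and $z^2$ are conjugate in $T$. Squaring acts as multiplication by $2$ on $\HH_1(\langle z\rangle)$ and by $4$ on $\HH_3(\langle z\rangle)$. Hence the $p$-parts of $\HH_1(T)$ and $\HH_2(T)$ vanish, and so does that of $\HH_3(T)$ if $p>3$.

By the Lyndon-Hochschild-Serre spectral sequence, the $p$-part of $\HH_3(T\wr\Sym_h)$ is therefore generated by the images of $\HH_3(T)$ and $\HH_3(\Sym_h)$. The odd part of $\HH_3(\Sym_h)$ is zero for $h<3$. For $h\ge3$ it has order $3$ and comes from $\Sym_3$ \cite{Na}. So only $p=3$ contributes. In that case $T=\SL_2(2)$, and both $T$ and $\Sym_3$ lie in $\Sp_6(2)$.
\end{proof}

\section{The universal completion}\label{sec:proof}
Until the proof of Theorem~\ref{thm:main} we assume that $n\ge3$ and $R/J\cong\FF_2^m$ with $m\ge1$. Let $r_1,\dots,r_m\in R$ represent the primitive idempotents of $R/J$. Put $\Gamma=\Sp_{2n}(2)^m$ and $C=K\cap L$.

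\begin{lem}\label{lem:GK}
Reduction modulo $J$ identifies $G/K$ with $W^m$ and $KL/K$ with $D^m$. Consequently $G/C=\bSt(R)\times_\Gamma W^m$.
\end{lem}
\begin{proof}
We first show that $K$ contains the kernel of $S_i\to\SL_2(R/J)=\Sym_3^m$. Let $(e,f)=(e_i,f_i)$, let $H_j$ be an adjacent plane, and calculate modulo $K$. By (\ref{eq:C}), the element $t_f(r_\nu)=t_f(r_\nu^2)$ lies in the group generated by $S_j$ and $x(f,e_j;r_\nu)$. For $\mu\ne\nu$ the element $t_e(r_\mu)$ commutes with this group, again by (\ref{eq:C}). So the $m$ pairs $\{t_e(r_\mu),t_f(r_\mu)\}$ commute with each other. Their elements have trivial square, and the identity
\[
{}^{t_e(1)}t_f(r_\mu)={}^{t_f(-1)}t_e(r_\mu)
\]
of $S_i$ now gives the braid relation in each pair. Thus the image of $S_i$ in $G/K$ has order at most $6^m$, and it maps onto $\Sym_3^m$. This proves the claim.

It follows that $K$ contains the kernel of reduction on every member. Hence $G/K=G(R/J)$. Every member of $\cA(R/J)$ is the direct product of $m$ copies of the corresponding member of $\cA(\FF_2)$. Any two of the groups $S_j$, $M_i$ lie in a common member, so different copies commute in $G(R/J)$. By Lemma~\ref{lem:W} we get $G(R/J)=W^m$.

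The image of $L$ lies in $D^m$. An element $\delta(r_\mu,r_\mu)$ maps to $\delta(1,1)$ in the factor $\mu$ and to $1$ in the other factors. Over $\FF_2$ the elements $\delta(1,1)$ normally generate $D$, by Lemmas~\ref{lem:delta}(b) and~\ref{lem:W}. So the image is $D^m$. Finally, $G/(K\cap L)=G/L\times_{G/KL}G/K$ holds for any two normal subgroups.
\end{proof}

Let $\delta_\mu$ be $\delta(r_\mu,r_\mu)$ for the triple $(1,2,3)$ and $(u,u',w)=(e_1,f_1,e_3)$. Over $\FF_2$ the element $\delta(1,1)$ is a commutator times $x(e_3,e_2;1)=\sa_2\scc_2\sa_3$. Hence the image of $\delta_\mu$ has odd length in the factor $\mu$ of $W^m$, and is trivial in the other factors.

\begin{lem}\label{lem:LG}
We have $C\le[L,G]$.
\end{lem}
\begin{proof}
We calculate modulo $[L,G]$, so that $L$ is central. Let $G^{(3)}$ be the universal completion for $n=3$. Each triple $(i,j,k)$ gives a homomorphism $\iota$ from $G^{(3)}$ to $G/[L,G]$. Let $\iota_0$ be the one for $(1,2,3)$. Choose a word $\lambda$ in the $\sigma_h$ that takes $H_1,H_2,H_3$ to $H_i,H_j,H_k$. By Proposition~\ref{prop:y}(a) the maps ${}^\lambda\iota_0$ and $\iota$ agree modulo $L$, so they differ by a homomorphism $G^{(3)}\to L/[L,G]$. This homomorphism is trivial on $S_1,S_2,S_3$, which normally generate $G^{(3)}$ by (\ref{eq:C}). Hence $\iota={}^\lambda\iota_0$. It follows that the class of $\delta(a,b)$ does not depend on the triple. Conjugation by the $S_j$ shows that it does not depend on the vectors either.

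Since $\delta(a,b)$ is now central, the first formula in Lemma~\ref{lem:delta}(a) shows that it is additive in $a$ and in $b$. It vanishes when $ab\in J$. So $L/[L,G]$ is generated by $\delta_1,\dots,\delta_m$, each of order at most $2$. Their images form a basis of the abelianization $(\ZZ/2\ZZ)^m$ of $W^m$. Thus $L/[L,G]$ embeds in this abelianization, where $K$ vanishes.
\end{proof}

\begin{prop}\label{prop:C}
We have $C=1$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:KL}, conjugation defines crossed modules
\[
K\to G/L=\bSt(R)\qquad\text{and}\qquad L\to G/K=W^m.
\]
Both have kernel $C$ and cokernel $\Gamma$, and the action on $C$ is trivial by Lemma~\ref{lem:central}. The crossed module $K\times L\to G$ given by multiplication has kernel $\{(c,c^{-1})\mid c\in C\}$ and cokernel $\Gamma$, and it projects to both. So their classes in $\HH^3(\Gamma;C)$ are negatives of each other. Let $\kappa$ be the class of the second.

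Fix a positive system. By Corollary~\ref{cor:chev}, the first crossed module contains $U_J\to U_R$. This map is injective, and its cokernel is a Sylow $2$-subgroup of $\Gamma$. By naturality $\kappa$ restricts to zero on this subgroup. By (\ref{eq:split}), the crossed module $1\to\Sp_6(2)^m$ maps to the second crossed module. So $\kappa$ also restricts to zero on $\Sp_6(2)^m$.

Let $\chi\colon C\to\QZ$ be any homomorphism. Since $\HH^3(\Gamma;\QZ)=\operatorname{Hom}(\HH_3(\Gamma),\QZ)$, Lemma~\ref{lem:H3} gives $\chi_*\kappa=0$. This is the class of the crossed module $L_\chi\to W^m$, where
\[
L_\chi=(L\times\QZ)/\{(c,-\chi(c))\mid c\in C\}.
\]
By (F5) there is a central extension $\widehat P$ of $W^m$ by $\QZ$ in which $L_\chi$ is the preimage of $D^m$. Conjugation in $\widehat P$ induces on $L_\chi$ the action that comes from conjugation in $G$. In particular, if $\delta_\mu$ commutes with $g\in G$, then their images in $W^m$ have commuting preimages in $\widehat P$.

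We claim that $\widehat P$ is the pullback of a central extension $\widehat\Gamma$ of $\Gamma$. For $\mu\ne\nu$, the commutator pairing between the factors $\mu$ and $\nu$ of $W^m$ is bimultiplicative, so it depends only on the parities of the lengths. By Lemma~\ref{lem:delta}(c), $\delta_\mu$ commutes with $t_{e_3}(r_\nu)$. Their images are odd elements of the factors $\mu$ and $\nu$. So the pairing is trivial, and the class of $\widehat P$ is the sum of the pullbacks of its restrictions to the factors. It therefore suffices to treat each factor separately.

If $n=3$, we apply Lemma~\ref{lem:H2}(b). If $n\ge4$, then $\delta_\mu$ commutes with $t_{e_4}(r_\mu)$. In the factor $\mu$ the latter maps to $\sa_4$, and $\delta_\mu$ maps to a word of odd length in generators distinct from and non-adjacent to $\sa_4$. The commutator of their preimages is therefore the element $\tau$ of Lemma~\ref{lem:H2}(a). So $\tau$ is trivial and the restriction splits. This proves the claim.

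The map $\widehat P\to\widehat\Gamma$ sends $L_\chi$ into the central subgroup $\QZ$ and is the identity on $\QZ$. Thus $L\to L_\chi\to\QZ$ is a $G$-invariant homomorphism that extends $\chi$. It vanishes on $[L,G]$, so $\chi=0$ by Lemma~\ref{lem:LG}. Since $\chi$ was arbitrary and $C$ is abelian, $C=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each element of $\Omega$ induces a homomorphism $G\to G(\FF_2)=W$. An element of $G$ involves only finitely many elements of $R$, so together these give a homomorphism $G\to\cC(\Omega,W)$. With Proposition~\ref{prop:st} we obtain a natural homomorphism from $G$ to the fibre product. If $n=2$ or $\Omega$ is empty, then $L$ and $\cC(\Omega,D)$ are trivial, and it is an isomorphism.

Let $n\ge3$ and write $R$ as the directed union of its finitely generated subrings. Then $G(R)$ and $\bSt(R)$ are the direct limits of the corresponding groups for the subrings, since every generator and every relation involves finitely many ring elements. The set $\Omega$ is the inverse limit of the corresponding finite sets, so the groups $\cC(\Omega,X)$ are direct limits as well. Direct limits commute with fibre products. We may therefore assume that $R$ is finitely generated. Then $R/J\cong\FF_2^m$ with $m=|\Omega|$, and the theorem follows from Lemma~\ref{lem:GK} and Proposition~\ref{prop:C}.
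\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Combine Theorem~\ref{thm:main} with (F4). In part (b) the set $\Omega$ has one element.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} D. Allcock, Steinberg groups as amalgams, \emph{Algebra Number Theory} 10 (2016), 1791--1843.
\bibitem{Be} H. Behr, Explizite Pr\"asentation von Chevalleygruppen \"uber $\ZZ$, \emph{Math. Z.} 141 (1975), 235--241.
\bibitem{BH} R. J. Blok and C. Hoffman, A quasi Curtis-Tits-Phan theorem for the symplectic group, \emph{J. Algebra} 319 (2008), 4662--4691; arXiv:math/0604300 and arXiv:0805.2680.
\bibitem{Br} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.
\bibitem{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{DK} F. Digne and C. Kassel, Braid groups and symplectic Steinberg groups, arXiv:2201.07153.
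\bibitem{Ho} R. B. Howlett, On the Schur multipliers of Coxeter groups, \emph{J. London Math. Soc.} (2) 38 (1988), 263--276.
\bibitem{KS} W. van der Kallen and M. R. Stein, On the Schur multipliers of Steinberg and Chevalley groups over commutative rings, \emph{Math. Z.} 155 (1977), 83--94.
\bibitem{KLPV} B. Kunyavskii, A. Lavrenov, E. Plotkin and N. Vavilov, Bounded generation of Steinberg groups over Dedekind rings of arithmetic type, arXiv:2307.05526.
\bibitem{La} A. Lavrenov, Another presentation for symplectic Steinberg groups, \emph{J. Pure Appl. Algebra} 219 (2015), 3755--3780; arXiv:1405.4296.
\bibitem{ML} S. Mac Lane, Cohomology theory in abstract groups III, \emph{Ann. of Math.} 50 (1949), 736--761.
\bibitem{Na} M. Nakaoka, Decomposition theorem for homology groups of symmetric groups, \emph{Ann. of Math.} 71 (1960), 16--42.
\bibitem{St71} M. R. Stein, Generators, relations and coverings of Chevalley groups over commutative rings, \emph{Amer. J. Math.} 93 (1971), 965--1004.
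\bibitem{St73} M. R. Stein, Surjective stability in dimension $0$ for $K_2$ and related functors, \emph{Trans. Amer. Math. Soc.} 178 (1973), 165--191.
\end{thebibliography}
\end{document}
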